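\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cstar}{\ensuremath{\mathrm C^\ast}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Approximately inner flip: a short proof]{A short proof of the K-theoretic characterization of $\cstar$-algebras with approximately inner flip}
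\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Enders--Schemaitat--Tikuisis description of the classifiable \cstar-algebras with approximately inner flip. The action of the flip on the Tor term of the K\"unneth formula is never computed. Instead, we observe that the flip of the mapping cone of $\C\to M_m$, for $M_m$ a UHF algebra of infinite type, is trivial in KK-theory because it fixes a character. The restrictions on K-theory are then read off from the six-term sequence of one such cone.
\end{abstract}

\maketitle

\section{Introduction: the problem and results}

For a unital \cstar-algebra $A$, let $\sigma_A$ be the automorphism $a\otimes b\mapsto b\otimes a$ of $A\otimes A$. Following Effros and Rosenberg \cite{ER}, $A$ has \emph{approximately inner flip} if $\sigma_A$ is a point-norm limit of inner automorphisms. It has \emph{asymptotically inner flip} if the limit can be taken along a continuous path of unitaries indexed by $[0,\infty)$. Tikuisis \cite{aifK} gave a list of the classifiable algebras with these properties, and the list was corrected by Enders, Schemaitat and Tikuisis \cite{EST}.

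The main difficulty is to control the flip in the presence of torsion. In \cite{EST} this is done by determining, with signs, how the flip interacts with both maps in the K\"unneth formula \cite[Lemma 1.4]{EST}. That result occupies Sections 2--5 of \cite{EST}. It rests on a new kind of geometric resolution and on a comparison of boundary maps in a double complex, and it is then combined with a calculation of the symmetry of $\Tor$ from \cite{aifK}.

We show that the characterization needs none of this. The only sign we use is the following familiar one (cf.\ \cite[Example 1.1]{EST}).

\begin{example}\label{ex:sign}
Let $S\coloneqq C_0(\R)$. The flip $\sigma_S$ is induced by $(s,t)\mapsto(t,s)$, which is connected in $\mathrm{GL}_2(\R)$ to $(s,t)\mapsto(-s,t)$. Reversing a suspension coordinate acts by $-1$ on K-theory. Hence $\sigma_S\otimes\id_D$ acts by $-1$ on $K_*(S\otimes S\otimes D)$ for every \cstar-algebra $D$.
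\end{example}

For a supernatural number $n$, let $\Q_n$ be the group of fractions whose denominators divide $n$. We say that $m$ has \emph{infinite type} if $m=m^2$, which allows $m=1$. Call a $\Z/2$-graded group \emph{admissible} if it is isomorphic to
\[
(0,\ \Q_m/\Z)\qquad\text{or}\qquad(\Q_n,\ \Q_m/\Z),
\]
where $m$ has infinite type and divides $n$.

Let $\cE_{n,1,m}$ be the unital, separable, simple, nuclear, $\cZ$-stable, quasidiagonal \cstar-algebra in the UCT class with a unique trace and with $(K_0,[1],K_1)\cong(\Q_n,1,\Q_m/\Z)$. Let $\cF_{1,m}$ be the unital UCT Kirchberg algebra with K-theory $(0,\Q_m/\Z)$. (See \cite[Section 2]{aifK}. Traces are always tracial states.) Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 1.3]{EST}}]\label{thm:main}
Let $A$ be a separable unital \cstar-algebra which satisfies the \textup{UCT}, has strict comparison, and is infinite or quasidiagonal. Then the following conditions are equivalent.
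\begin{enumerate}
\item $A$ has approximately inner flip.
\item $A$ has asymptotically inner flip.
\item $A$ is simple and nuclear, it has at most one trace, and $K_*(A)$ is admissible.
\item $A$ is Morita equivalent to $\C$, $\cE_{n,1,m}$, $\cE_{n,1,m}\otimes\mathcal O_\infty$ or $\cF_{1,m}$, for some supernatural numbers $m,n$ such that $m$ has infinite type and divides $n$.
\end{enumerate}
\end{thm}

It is convenient to have two weaker conditions on the flip, which make sense for non-unital and non-simple algebras.

\begin{defn}
A separable \cstar-algebra $A$ has \emph{KK-trivial flip} if $[\sigma_A]=[\id]$ in $KK(A\otimes A,A\otimes A)$. It has \emph{K-trivial flip} if $\sigma_A\otimes\id_D$ induces the identity on $K_*(A\otimes A\otimes D)$ for every separable \cstar-algebra $D$.
\end{defn}

A KK-trivial flip is K-trivial. So is an approximately inner flip, since $\sigma_A\otimes\id_D$ is then a point-norm limit of conjugations by unitary multipliers.

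Let $M_m$ be the UHF (or matrix) algebra of type $m$, and let
\[
\cC_m\coloneqq\{f\in C_0((0,1],M_m): f(1)\in\C1\}
\]
be the mapping cone of $\C\to M_m$. Evaluation at $1$ is a character $\varepsilon$, and we have a semisplit extension
\begin{equation}\label{eq:cone}
0\longrightarrow SM_m\longrightarrow\cC_m\stackrel{\varepsilon}{\longrightarrow}\C\longrightarrow0.
\end{equation}
Up to sign, its boundary map is the inclusion $\Z\to\Q_m$. Thus $\cC_m$ is a nuclear algebra in the UCT class with $K_*(\cC_m)\cong(0,\Q_m/\Z)$. The following observation takes the place of \cite[Lemma 1.4]{EST}.

\begin{prop}\label{prop:cone}
If $m$ has infinite type, then $\cC_m$ has KK-trivial flip.
\end{prop}

The reason is that an element of $KK(\cC_m\otimes\cC_m,\cC_m\otimes\cC_m)$ is determined by its composite with the character $\varepsilon\otimes\varepsilon$, which the flip fixes. This character is invisible in the simple model $\cF_{1,m}$. From the proposition we deduce the two K-theoretic halves of Theorem \ref{thm:main}.

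\begin{thm}[{cf.\ \cite[Theorem 1.5]{EST}}]\label{thm:suff}
A separable \cstar-algebra in the \textup{UCT} class with admissible K-theory has KK-trivial flip.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.7]{EST}}]\label{thm:nec}
A separable \cstar-algebra in the \textup{UCT} class with K-trivial flip has admissible K-theory.
\end{thm}

Several ingredients come from earlier work. In KK-theory, $\cC_m$ is a left idempotent in the sense of Balmer and Favi \cite{BF}, and the proof of Proposition \ref{prop:cone} is the standard argument that the symmetry of such an idempotent is trivial. Izumi \cite{Izumi} studies the flip by passing to a KK-equivalent direct sum of building blocks, among them the cones $\cC_m$ with $m$ finite. Kranz and Nishikawa \cite{KN} use the splitting into a UHF part and a torsion part, and record, as a consequence of \cite{EST}, that KK-triviality of the flip is equivalent to admissibility. The orthogonality of complementary summands, the passage to the tensor square, and the use of rational and torsion coefficients in Section \ref{sec:nec} are adapted from \cite[Section 6]{aifK} and \cite[Section 6]{EST}. Section \ref{sec:main} applies the same classification theorems as \cite{aifK,EST}.

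No result of \cite{aifK,EST,Izumi,KN} is used in the proofs. The general formula \cite[Lemma 1.4]{EST}, which is of independent interest, is bypassed and not reproved.

\subsection*{Notation and standard facts}
All \cstar-algebras are separable, and $\otimes$ is the minimal tensor product. We write $SA=S\otimes A$ and $\Z(p^\infty)=\Q_{p^\infty}/\Z$.

The subgroups of $\Q$ containing $1$ are exactly the groups $\Q_n$. If $m$ has infinite type, then $\Q_m/\Z\cong\bigoplus_{p\mid m}\Z(p^\infty)$. The group $\Q_n\otimes\Z(p^\infty)$ is zero if $p^\infty\mid n$ and is isomorphic to $\Z(p^\infty)$ otherwise. So for $m$ of infinite type,
\begin{equation}\label{eq:divides}
\Q_n\otimes(\Q_m/\Z)=0\quad\Longleftrightarrow\quad m\mid n.
\end{equation}

For $A,B$ in the UCT class we have the UCT and K\"unneth exact sequences
\begin{gather*}
0\to\Ext(K_*(A),K_{*+1}(B))\to KK(A,B)\to\Hom(K_*(A),K_*(B))\to0,\\
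0\to K_*(A)\otimes K_*(B)\to K_*(A\otimes B)\to\Tor(K_*(A),K_*(B))\to0,
\end{gather*}
where the map onto $\Tor$ has degree one; see \cite{RS} and \cite[Section 23]{Bl}. The K\"unneth sequence is used only to compute groups. The UCT class is closed under tensor products and direct sums, and it realizes every countable graded abelian group. Within it, a KK-class inducing an isomorphism on K-theory is invertible, so K-theory determines the KK-equivalence class.

Finally, the exterior Kasparov product is functorial and commutative \cite[Theorem 2.14]{Kas}. In particular, writing $\circ$ for composition in KK-theory,
\begin{equation}\label{eq:natural}
[\sigma_B]\circ(x\otimes x)=(x\otimes x)\circ[\sigma_A],\qquad x\in KK(A,B).
\end{equation}

\section{The flip map, direct sums and tensor products}

\begin{lemma}\label{lem:formal}
Let $A$ and $B$ be \cstar-algebras in the \textup{UCT} class.
\begin{enumerate}
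\item KK-triviality and K-triviality of $\sigma_A$ depend only on the graded group $K_*(A)$.
\item If $A$ and $B$ have K-trivial flip, then so does $A\otimes B$.
\item If $A\oplus B$ has K-trivial flip, then so does $A$, and $K_*(A\otimes B)=0$.
\item If $A$ and $B$ have KK-trivial flip and $K_*(A\otimes B)=0$, then $A\oplus B$ has KK-trivial flip.
\item If $A$ has K-trivial flip, then $\sigma_{SA}$ acts by $-1$ on $K_*(SA\otimes SA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_*(A)\cong K_*(B)$, there is an invertible $x\in KK(A,B)$. By \eqref{eq:natural}, $x\otimes x$ conjugates $[\sigma_A]$ to $[\sigma_B]$, which gives (i).

After reordering tensor factors, $\sigma_{A\otimes B}$ becomes $(\sigma_A\otimes\id)\circ(\id\otimes\sigma_B)$. This gives (ii), and together with Example \ref{ex:sign} it gives (v).

For (iii) and (iv), write
\[
(A\oplus B)\otimes(A\oplus B)=(A\otimes A)\oplus(B\otimes B)\oplus(A\otimes B)\oplus(B\otimes A).
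\]
The flip acts by $\sigma_A\oplus\sigma_B$ on the first two summands and interchanges the last two. This proves (iii). In (iv), the inclusion of the first two summands is a KK-equivalence which intertwines $\sigma_A\oplus\sigma_B$ with $\sigma_{A\oplus B}$, and $[\sigma_A\oplus\sigma_B]=[\id]$.
\end{proof}

\begin{lemma}\label{lem:uhf}
For every supernatural number $n$, the algebra $M_n$ has KK-trivial flip.
\end{lemma}

\begin{proof}
We have $K_*(M_n\otimes M_n)\cong(\Q_{n^2},0)$. By the UCT, an element of $KK(M_n\otimes M_n,M_n\otimes M_n)$ is determined by its action on $K_0$, and hence by the image of $[1]$. The flip is unital.
\end{proof}

\section{Proof of Theorem \ref{thm:suff}}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Put $P\coloneqq\cC_m\otimes\cC_m$. The surjection $\varepsilon\otimes\id\colon P\to\cC_m$ has kernel $SM_m\otimes\cC_m$. This kernel has zero K-theory by the K\"unneth formula, since $\Q_m$ is torsion-free and $\Q_m\otimes(\Q_m/\Z)=0$. Hence $\varepsilon\otimes\id$ is a KK-equivalence.

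It follows that $K_*(P)\cong(0,\Q_m/\Z)$, while $K_*(SM_m)\cong(0,\Q_m)$. Both are concentrated in degree one, so the $\Ext$ term of the UCT vanishes and
\[
KK(P,SM_m)\cong\Hom(\Q_m/\Z,\Q_m)=0.
\]
Applying $KK(P,-)$ to the semisplit extension \eqref{eq:cone} (see \cite[Theorem 19.5.7]{Bl}), we find that $\varepsilon_*\colon KK(P,\cC_m)\to KK(P,\C)$ is injective. Therefore the composite
\[
KK(P,P)\xrightarrow[\cong]{\ (\varepsilon\otimes\id)_*\ }KK(P,\cC_m)\xrightarrow{\ \varepsilon_*\ }KK(P,\C)
\]
is injective. This composite is $(\varepsilon\otimes\varepsilon)_*$. Since $(\varepsilon\otimes\varepsilon)\circ\sigma_{\cC_m}=\varepsilon\otimes\varepsilon$ as characters of $P$, we conclude that $[\sigma_{\cC_m}]=[\id_P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
By Lemma \ref{lem:formal}~(i), it suffices to consider $\cC_m$ and $M_n\oplus\cC_m$, where $m$ has infinite type and divides $n$. The first is covered by Proposition \ref{prop:cone}. For the second, \eqref{eq:divides} and the K\"unneth formula give $K_*(M_n\otimes\cC_m)=0$. Now combine Proposition \ref{prop:cone} and Lemma \ref{lem:uhf} using Lemma \ref{lem:formal}~(iv).
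\end{proof}

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

Let $\omega\coloneqq\prod_p p^\infty$, so that $\Q_\omega=\Q$.

\begin{lemma}\label{lem:summand}
Let $B$ be in the \textup{UCT} class with K-trivial flip, and suppose that $K_*(B)=G\oplus H$ for graded subgroups $G,H$. Then $G\otimes H=0$ and $\Tor(G,H)=0$. Moreover, $G$ is the K-theory of an algebra in the \textup{UCT} class with K-trivial flip.
\end{lemma}

\begin{proof}
Choose $B_1,B_2$ in the UCT class with K-theory $G$ and $H$ respectively. By Lemma \ref{lem:formal}~(i) and (iii), $B_1$ has K-trivial flip and $K_*(B_1\otimes B_2)=0$. So both outer terms of the K\"unneth sequence for $B_1\otimes B_2$ vanish.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B$ be in the \textup{UCT} class with K-trivial flip and $K_*(B)\neq0$.
\begin{enumerate}
\item If $K_*(B)$ is a rational vector space, then $K_*(B)\cong(\Q,0)$.
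\item If $K_*(B)$ is a $p$-group for a prime $p$, then $K_*(B)\cong(0,\Z(p^\infty))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two nonzero rational vector spaces have nonzero tensor product. Two nonzero $p$-groups have nonzero $\Tor$, because both contain $\Z/p$ and $\Tor$ is left exact. So in either case, Lemma \ref{lem:summand} shows that $G\coloneqq K_*(B)$ is concentrated in one degree and is directly indecomposable. In case (i) this means that $G\cong\Q$.

In case (ii), the K\"unneth formula gives
\[
K_*(B\otimes B)\cong\big(G\otimes G,\ \Tor(G,G)\big).
\]
Both entries are $p$-groups, and the second is nonzero. Since $B\otimes B$ has K-trivial flip by Lemma \ref{lem:formal}~(ii), the previous paragraph applies to it and forces $G\otimes G=0$. Then the quotient $(G/pG)\otimes(G/pG)$ is zero, so the vector space $G/pG$ is zero. Thus $G$ is a divisible indecomposable $p$-group, that is, $G\cong\Z(p^\infty)$.

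It remains to determine the degree. Let $B'\coloneqq M_\omega$ in case (i) and $B'\coloneqq\cC_{p^\infty}$ in case (ii). If the degree is not as claimed, then $K_*(B)\cong K_*(SB')$, so $SB'$ has K-trivial flip by Lemma \ref{lem:formal}~(i). But $B'$ also has K-trivial flip, by Lemma \ref{lem:uhf} or Proposition \ref{prop:cone}. By Lemma \ref{lem:formal}~(v), $\sigma_{SB'}$ then acts by both $1$ and $-1$ on $K_*(SB'\otimes SB')$. As an ungraded group this is $\Q$ or $\Z(p^\infty)$, and neither is annihilated by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $A$ be in the UCT class with K-trivial flip. By Lemma \ref{lem:uhf}, Proposition \ref{prop:cone} and Lemma \ref{lem:formal}~(ii), the algebras $A\otimes M_\omega$ and $A\otimes\cC_\omega$ have K-trivial flip as well.

Since $K_*(A\otimes M_\omega)\cong K_*(A)\otimes\Q$, Lemma \ref{lem:local}~(i) gives
\[
K_*(A\otimes M_\omega)\cong(V,0),\qquad\text{where $V=0$ or $V=\Q$}.
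\]
By the K\"unneth formula, $K_*(A\otimes\cC_\omega)$ is a torsion group, so it is the direct sum of its $p$-primary components. By Lemmas \ref{lem:summand} and \ref{lem:local}~(ii), each of these is zero or $(0,\Z(p^\infty))$. Hence
\[
K_*(A\otimes\cC_\omega)\cong(0,\Q_r/\Z)\qquad\text{for some $r$ of infinite type}.
\]

Tensoring \eqref{eq:cone} with $A$ gives an extension $0\to A\otimes SM_\omega\to A\otimes\cC_\omega\to A\to0$, whose six-term sequence now reads
\[
0\longrightarrow K_0(A)\longrightarrow V\longrightarrow\Q_r/\Z\longrightarrow K_1(A)\longrightarrow0.
\]
So $K_0(A)$ embeds in $\Q$, and is zero or isomorphic to some $\Q_n$. Every quotient of $\Z(p^\infty)$ is zero or isomorphic to $\Z(p^\infty)$, so $K_1(A)\cong\Q_m/\Z$ for some $m$ of infinite type. Finally, $K_0(A)\otimes K_1(A)=0$ by Lemma \ref{lem:summand}. When $K_0(A)\cong\Q_n$, this says that $m\mid n$, by \eqref{eq:divides}.
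\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following published results.

\begin{enumerate}
\item[(A)] A unital \cstar-algebra with approximately inner flip is simple and nuclear and has at most one trace \cite[Propositions 2.7, 2.8 and 2.10]{ER}.

\item[(B)] UCT Kirchberg algebras with isomorphic graded K-theory are Morita equivalent. An automorphism of a unital Kirchberg algebra with the KK-class of the identity is asymptotically inner. These are due to Kirchberg and Phillips; see \cite{Ph} and \cite[Chapter 8]{RoBook}.

\item[(C)] A unital, separable, simple, nuclear, infinite-dimensional \cstar-algebra with a unique trace has strict comparison if and only if it is $\cZ$-stable \cite{MS12,Ro04}. Let $\mathcal M$ be the class of such $\cZ$-stable algebras which are also quasidiagonal and satisfy the UCT. Members of $\mathcal M$ are determined up to isomorphism by $(K_0,K_0^+,[1],K_1)$ \cite[Corollary 6.2]{MS14}.

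\item[(D)] If $n$ is not a natural number, then $(\Q_n,\Q_n\cap[0,\infty),1,\Q_m/\Z)$ is the invariant of a unital simple AH algebra with real rank zero and slow dimension growth \cite[Theorem 4.18]{EG}. Such an algebra has tracial rank zero \cite[Theorem 2.1]{Lin03}.

\item[(E)] Let $B$ be a unital, separable, simple, nuclear \cstar-algebra in the UCT class with tracial rank zero. An automorphism of $B$ is asymptotically inner if it has the KK-class of the identity, fixes every trace, and has vanishing rotation map \cite[Theorem 10.7]{Lin09}. The last condition asks that a certain homomorphism $K_1(B)\to\mathrm{Aff}(T(B))$ be zero, so it is automatic when $K_1(B)$ is a torsion group.

\item[(F)] Every automorphism of $\cZ\otimes\cZ\cong\cZ$ is asymptotically inner \cite[Theorem 2.2]{DW}.
\end{enumerate}

The class $\mathcal M$ is closed under tensor products. If $B\in\mathcal M$ and $(K_0(B),[1])\cong(\Q_n,1)$, then the trace induces the inclusion $\Q_n\subset\R$, so strict comparison gives $K_0(B)^+=\Q_n\cap[0,\infty)$. Thus (C) shows that $\cE_{n,1,m}$ is the only member of $\mathcal M$ with $(K_0,[1],K_1)\cong(\Q_n,1,\Q_m/\Z)$. In particular $\cE_{n,1,1}\cong M_n\otimes\cZ$ when $n$ is a natural number. When $n$ is not, the algebra in (D) belongs to $\mathcal M$, so $\cE_{n,1,m}$ has tracial rank zero.

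\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii)$\Rightarrow$(i) is clear, and (i)$\Rightarrow$(iii) follows from (A) and Theorem \ref{thm:nec}. Every algebra listed in (iv) has the properties in (iii), and these pass through Morita equivalences of unital algebras. Thus (iv)$\Rightarrow$(iii).

Now assume (iii). We prove (ii) and (iv) together. By Theorem \ref{thm:suff}, $[\sigma_A]=[\id]$ in $KK(A\otimes A,A\otimes A)$.

Suppose first that $A$ has no trace. Being nuclear, it has no quasitrace either \cite{Ha}, so strict comparison makes it purely infinite. Then $A$ and $A\otimes A$ are Kirchberg algebras. By (B), $\sigma_A$ is asymptotically inner. Also by (B), $A$ is Morita equivalent to $\cF_{1,m}$ if $K_*(A)\cong(0,\Q_m/\Z)$, and to $\cE_{n,1,m}\otimes\mathcal O_\infty$ if $K_*(A)\cong(\Q_n,\Q_m/\Z)$.

Suppose next that $A$ has a trace $\tau$. It is faithful, so $A$ is not infinite and is therefore quasidiagonal. If $A$ is finite-dimensional, then it is a matrix algebra, which is Morita equivalent to $\C$ and has inner flip. Otherwise $A\in\mathcal M$ by (C). The group $K_0(A)$ embeds in $\Q$ and $\tau_*[1]=1$, so $\tau_*$ maps $K_0(A)$ isomorphically onto a subgroup of $\Q$ containing $1$. Hence
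\[
(K_0(A),[1],K_1(A))\cong(\Q_n,1,\Q_m/\Z)
\]
for some $n$ and some $m$ of infinite type. Admissibility gives $K_0(A)\otimes K_1(A)=0$, so $m$ divides this $n$ by \eqref{eq:divides}. Thus $A\cong\cE_{n,1,m}$, which proves (iv).

If $n$ is a natural number, then $m=1$ and $A\cong M_n\otimes\cZ$. The flip of $M_n$ is inner, so (ii) follows from (F). If $n$ is not a natural number, consider $A\otimes A\in\mathcal M$. By the K\"unneth formula it has $(K_0,[1],K_1)\cong(\Q_{n^2},1,\Q_m/\Z)$, so it is isomorphic to $\cE_{n^2,1,m}$. It therefore has tracial rank zero, a unique trace and torsion $K_1$. By (E), $\sigma_A$ is asymptotically inner.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem{Bl} B.~Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

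\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{On the KK-theory of strongly self-absorbing \cstar-algebras}, Math. Scand. \textbf{104} (2009), 95--107.

\bibitem{ER} E.~G.~Effros and J.~Rosenberg, \emph{\cstar-algebras with approximately inner flip}, Pacific J. Math. \textbf{77} (1978), 417--443.

\bibitem{EG} G.~A.~Elliott and G.~Gong, \emph{On the classification of \cstar-algebras of real rank zero, II}, Ann. of Math. (2) \textbf{144} (1996), 497--610.

\bibitem{EST} D.~Enders, A.~Schemaitat and A.~Tikuisis, \emph{Corrigendum to ``K-theoretic characterization of \cstar-algebras with approximately inner flip''}, arXiv:2303.11106.

\bibitem{Ha} U.~Haagerup, \emph{Quasitraces on exact \cstar-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{Izumi} M.~Izumi, \emph{The K-theory of the flip automorphisms}, arXiv:1701.01946.

\bibitem{Kas} G.~G.~Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

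\bibitem{KN} J.~Kranz and S.~Nishikawa, \emph{Equivariant KK-theory of Bernoulli shifts on \cstar-algebras with approximately inner flip}, arXiv:2210.00061.

\bibitem{Lin03} H.~Lin, \emph{Simple AH-algebras of real rank zero}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3813--3819.

\bibitem{Lin09} H.~Lin, \emph{Asymptotically unitary equivalence and asymptotically inner automorphisms}, Amer. J. Math. \textbf{131} (2009), 1589--1677.

\bibitem{MS12} H.~Matui and Y.~Sato, \emph{Strict comparison and $\cZ$-absorption of nuclear \cstar-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{MS14} H.~Matui and Y.~Sato, \emph{Decomposition rank of UHF-absorbing \cstar-algebras}, Duke Math. J. \textbf{163} (2014), 2687--2708.

\bibitem{Ph} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple \cstar-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{RoBook} M.~R{\o}rdam, \emph{Classification of nuclear, simple \cstar-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

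\bibitem{Ro04} M.~R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing \cstar-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{aifK} A.~Tikuisis, \emph{K-theoretic characterization of \cstar-algebras with approximately inner flip}, Int. Math. Res. Not. IMRN (2016), no.~18, 5670--5694.

\end{thebibliography}

\end{document}
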